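\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\s}{\sigma}
\newcommand{\D}{\Delta}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\supp}{supp}

\title{\textsf{Spread out simplices that extend to \\ no fine mixed subdivision}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every fine mixed subdivision of the dilated simplex $n\D_{d-1}$ has exactly $n$ cells that are unit simplices. The \emph{Spread Out Simplices Conjecture} of Ardila and Billey predicts that $n$ given unit simplices occur in this way exactly when no subsimplex of size $k$ contains more than $k$ of them. It was known for $d\le 3$ and for $n\le 3$.

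We disprove the conjecture for every $d\geq 4$, with twelve simplices in a tetrahedron. For $d\ge 6$, nine simplices suffice. The same examples disprove the weak form of the conjecture posed by Ardila and Ceballos. In the positive direction, we prove the conjecture for $n=4$ in every dimension, and we determine all pairs $(n,d)$ for which it holds with regular subdivisions.
\end{abstract}

\section{\textsf{Introduction}}

Remove $n$ upward unit triangles from an equilateral triangle of side $n$. Ardila and Billey \cite{AB} proved that what remains can be tiled by lozenges if and only if the holes are \emph{spread out}, in the sense that no upward triangle of side $k$ contains more than $k$ of them. In higher dimensions, lozenge tilings become fine mixed subdivisions of $n\D_{d-1}$. Such a subdivision again contains $n$ unit simplices, and they are again spread out.

This paper is about the converse: \textbf{does every spread out collection of simplices come from a subdivision?} We show that the answer is negative in every dimension above two. The paragraphs below describe the earlier work and our results; definitions are given in Section \ref{sec:prelim}.

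\smallskip
\noindent\textbf{1.1. The Spread Out Simplices Conjecture.}
The spread out collections are the bases of the matroid of lines determined by $d$ generic complete flags in $\mathbb C^n$ \cite[Theorems 4.1 and 5.1]{AB}. The following conjecture would give a polyhedral model for that matroid.

\begin{quote}
\textbf{Spread Out Simplices Conjecture.} \cite[Conjecture 7.1]{AB}
\emph{Any $n$ spread out unit simplices in $n\D_{d-1}$ are the simplices of some fine mixed subdivision.}
\end{quote}

Ardila and Billey proved the case $d=3$. Ardila and Ceballos \cite{AC} proved the case $n=3$ using \emph{acyclic systems of permutations}, which record what a subdivision does along the edges of $n\D_{d-1}$. They also posed the \emph{Weak Spread Out Simplices Conjecture}, which asks only for an acyclic system with the given simplices. Santos \cite{Sa13} found an acyclic system on $5\D_3$ that comes from no subdivision, and Oh \cite{Oh} found one on $4\D_3$. Neither example decides the conjecture, because different systems can have the same simplices. Santos also gave reductions for the conjecture, and Liu and Yao \cite{LY} proved it for the collections in a tetrahedron that project to spread out collections in a triangle.

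\smallskip
\noindent\textbf{1.2. Sectors and blocks} are our tools for ruling out subdivisions. In an acyclic system, each simplex sorts the other $n-1$ into $d$ sectors, whose sizes are its coordinates. A \emph{block} is a set of $k$ simplices lying in a subsimplex of size $k$. In Section \ref{sec:blocks} we show that all members of a block sort the outside simplices in the same way.

\smallskip
\noindent\textbf{1.3. The counterexamples} of Sections \ref{sec:nine} and \ref{sec:twelve} consist of a few blocks arranged in a cycle. The way one block sorts the simplices forces a choice on the next, and the choices cannot be made consistently around the cycle. Both examples are verified by hand. They give our main result.

\begin{quote}
\textbf{Theorem \ref{thm:main}.}
\emph{The Spread Out Simplices Conjecture and its weak form fail whenever $d\ge4$ and $n\ge 12$, and whenever $d\ge 6$ and $n\ge 9$. In particular, each of them holds for all $n$ if and only if $d\le 3$.}
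\end{quote}

\smallskip
\noindent\textbf{1.4. Simplices of size four.}
Section \ref{sec:four} gives some ways of building subdivisions with prescribed simplices. They cover all spread out collections with coordinates in $\{0,1\}$, and they extend the theorem of Ardila and Ceballos to the next size.

\begin{quote}
\textbf{Theorem \ref{thm:four}.} (Short version)
\emph{The Spread Out Simplices Conjecture holds for $n\le 4$ and all $d$.}
\end{quote}

\noindent We do not determine the least $n$ for which the conjecture fails. The cases left open are $5\le n\le 8$ with $d\ge4$, and $9\le n\le 11$ with $d\in\{4,5\}$.

\smallskip
\noindent\textbf{1.5. Regular subdivisions and matroids.}
Ardila and Billey further conjectured that the subdivision can be chosen regular \cite[Conjecture 8.3]{AB}. Yoo disproved this for $6\D_2$; see \cite[Section 8.1]{AC}. In Section \ref{sec:regular} we find its exact range of validity.

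\begin{quote}
\textbf{Theorem \ref{thm:regular}.}
\emph{Every spread out collection in $n\D_{d-1}$ comes from a regular subdivision if and only if $d\le2$, or $n\le 3$, or $d=3$ and $n\le5$.}
\end{quote}

\noindent We also show that the original conjecture cannot be repaired by changing the matroid: the collections that do come from subdivisions of $9\D_5$ are not the bases of any matroid.

\section{\textsf{Subdivisions and systems of permutations}}\label{sec:prelim}

\begin{remark}
We assume $d\geq 2$ throughout. Elements $i,j,k$ of $[n]$ are \emph{colors}, and elements $a,b$ of $[d]$ are \emph{letters}. A vector $v\in\R^d$ has coordinates $v(a)$ and coordinate sum $|v|$, and $e_a$ is the $a$th unit vector. In examples, capitals $A,B,\dots$ denote both the letters and their unit vectors.
\end{remark}

A \emph{position} is a vector $p\in\mathbb Z_{\ge0}^d$ with $|p|=n-1$. It stands for the unit simplex $p+\D_{d-1}\subseteq n\D_{d-1}$. A \emph{collection} in $n\D_{d-1}$ is a list $P=(p_1,\dots,p_n)$ of positions.

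\begin{definition}
The \emph{corner} of a nonempty set $K\subseteq[n]$ is the vector $w_K$ given by $w_K(a)=\min_{i\in K}p_i(a)$. The collection $P$ is \emph{spread out} if $|w_K|\le n-|K|$ for every such $K$.
\end{definition}

The smallest subsimplex containing the simplices of $K$ has size $n-|w_K|$, so this agrees with the description in the introduction.

A \emph{fine mixed subdivision} of $n\D_{d-1}$ is a subdivision into Minkowski sums $F_1+\dots+F_n$ of faces of $\D_{d-1}$ lying in independent affine subspaces. By the Cayley trick \cite{Sa05}, it is equivalent to a triangulation of $\D_{n-1}\times\D_{d-1}$, whose vertices we label by $[n]\times[d]$. For each color $i$, exactly one maximal cell of the triangulation contains $\{i\}\times[d]$. This cell has one more vertex $(j,t(i,j))$ for each $j\ne i$, and it corresponds to the unit simplex at position
\[
p_i=\sum_{j\neq i}e_{t(i,j)}.
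\]
We call a collection \emph{realizable} if it arises in this way.

\begin{theorem}[{\cite[Proposition 8.2 and Theorem 6.2]{AB}}]\label{thm:AB}
Every realizable collection is spread out. For $d\le3$, every spread out collection is realizable.
\end{theorem}

A \emph{system of permutations} $\s$ consists of a linear order $\s_{ab}$ of $[n]$ for each pair of letters $a\ne b$, with $\s_{ba}$ the reverse of $\s_{ab}$. For colors $i\ne j$, let $G_{ij}$ be the tournament on $[d]$ in which $a\to b$ when $i$ precedes $j$ in $\s_{ab}$. The system is \emph{acyclic} if every $G_{ij}$ is acyclic.

\begin{definition}
In an acyclic system, we say that $i$ \emph{sees $j$ in $a$} if $a$ is the source of $G_{ij}$. The \emph{sector} $S_i(a)$ is the set of colors that $i$ sees in $a$. The \emph{positions} of the system are given by $p_i(a)=|S_i(a)|$. A collection is \emph{weakly realizable} if it is the list of positions of some acyclic system.
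\end{definition}

\begin{theorem}[{\cite[Theorems 5.6 and 7.1]{AC}}]\label{thm:AC}
Every realizable collection is weakly realizable.
\end{theorem}

The Spread Out Simplices Conjecture says that spread out collections are realizable, and its weak form \cite[Conjecture 8.8]{AC} says that they are weakly realizable.

We will also need regular triangulations, in the form familiar from tropical convexity \cite{DS}. Let $x$ be a real matrix with rows $x_1,\dots,x_n\in\R^d$. Call it \emph{generic} if its entries are linearly independent over $\mathbb Q$. Lifting the vertex $(j,a)$ to height $x_j(a)$ and projecting the lower faces then gives a triangulation. For fixed $i$, the affine function $(j,a)\mapsto x_i(a)-\max(x_i-x_j)$ lies weakly below the heights, and it meets them exactly when $a$ maximizes $x_i-x_j$. Hence
\begin{equation}\label{eq:argmax}
t(i,j)\text{ is the letter at which }x_i-x_j\text{ is largest.}
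\end{equation}
A collection obtained in this way is \emph{regular}. Listing the colors by decreasing $x_i(a)-x_i(b)$ defines an acyclic system $(\s_{ab})$ in which $i$ sees $j$ in $t(i,j)$. Any matrix for which the maxima in \eqref{eq:argmax} are unique can be made generic without changing them.

\section{\textsf{Sectors and blocks}}\label{sec:blocks}

The following lemma restates observations used in the proofs of \cite[Proposition 8.2]{AB} and \cite[Lemma 8.6]{AC}.

\begin{lemma}\label{lem:sectors}
Let $i\ne j$ be colors of an acyclic system.
\begin{enumerate}
\item[(a)] If $j\in S_i(a)$, then $S_j(a)\subsetneq S_i(a)$, and so $p_j(a)<p_i(a)$.
\item[(b)] Let $K\subseteq[n]\setminus\{i,j\}$. If $|S_i(a)\cap K|=|S_j(a)\cap K|$ for all $a$, then $S_i(a)\cap K=S_j(a)\cap K$ for all $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Color $i$ sees $j$ in $a$ exactly when $i$ precedes $j$ in $\s_{ab}$ for every $b\neq a$. This relation is an intersection of linear orders, so it is transitive and irreflexive.

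(b) For each $k\in K$ that $i$ sees in $a$ and $j$ sees in $b\ne a$, draw an arc $a\to b$. In $\s_{ab}$, color $i$ precedes $k$ and $k$ precedes $j$, so this is an arc of $G_{ij}$. By hypothesis, as many of the arcs we drew enter each letter as leave it. Since $G_{ij}$ is acyclic, we drew none.
\end{proof}

\begin{definition}
A nonempty set $I\subseteq[n]$ is a \emph{block} of $P$ if $|w_I|=n-|I|$. Its \emph{inner positions} are the vectors $p_i-w_I$ for $i\in I$. They form a collection in $|I|\D_{d-1}$.
\end{definition}

Blocks correspond to the saturated simplices of \cite[Section 4]{AB}. The next lemma says that a block sees the other colors as a single simplex would.

\begin{lemma}\label{lem:block}
Let $I$ be a block of the positions of an acyclic system.
\begin{enumerate}
\item[(a)] The set $S_I(a):=S_i(a)\setminus I$ does not depend on $i\in I$, and it has $w_I(a)$ elements. Hence the restriction of the system to $I$ has the inner positions of $I$ as its positions.
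\item[(b)] If $j\in S_I(a)$, then $S_j(a)\subsetneq S_I(a)$, and so $p_j(a)<w_I(a)$. If moreover $j$ belongs to a block $J$, then $S_J(a)\subseteq S_I(a)$ and $w_J(a)<w_I(a)$.
\item[(c)] Let $J=\{j,j'\}$ be a block in which $j$ has inner position $e_a$. If $j\in S_I(a)$, then $j'\in S_I(a)$.
\end{enumerate}
\end{lemma}

When $j\in S_I(a)$, we say that \emph{$I$ sees $j$ in $a$}.

\begin{proof}
(a) Fix $i\in I$ and a letter $a$. Choose $j\in I\cap(S_i(a)\cup\{i\})$ with $p_j(a)$ as small as possible. By Lemma \ref{lem:sectors}(a), the set $S_j(a)$ is contained in $S_i(a)$ and is disjoint from $I$. Therefore
\[
|S_i(a)\setminus I|\ \ge\ p_j(a)\ \ge\ w_I(a).
\]
Summed over all letters, both ends equal $n-|I|$, so equality holds for each $a$. Now apply Lemma \ref{lem:sectors}(b) with $K=[n]\setminus I$. The last claim follows from $|S_i(a)\cap I|=p_i(a)-w_I(a)$.

(b) For every $i\in I$ we have $S_j(a)\subseteq S_i(a)$ and $i\notin S_i(a)$. So $S_j(a)$ is disjoint from $I$, and it is contained in $S_I(a)\setminus\{j\}$. The second claim follows from $S_J(a)\subseteq S_j(a)$.

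(c) By (a) applied to $J$, we have $j'\in S_j(a)$. Now use (b).
\end{proof}

Blocks also shorten the task of checking that a collection is spread out. The argument is the uncrossing used in \cite[Section 4]{AB}.

\begin{lemma}\label{lem:test}
Suppose that $[n]$ is partitioned into blocks whose inner collections are spread out. If $|w_K|\le n-|K|$ whenever $K$ is a union of two or more of these blocks, then $P$ is spread out.
\end{lemma}

\begin{proof}
Put $f(K)=n-|K|-|w_K|$, and let $I$ be a block of the partition that meets $K$. Coordinatewise, $w_{K\cup I}=\min(w_K,w_I)$ and $w_{K\cap I}\ge\max(w_K,w_I)$. Hence
\[
f(K\cup I)+f(K\cap I)\le f(K)+f(I).
\]
Here $f(I)=0$, and $f(K\cap I)\ge0$ because the inner collection of $I$ is spread out. Thus $f(K)\ge f(K\cup I)$. Repeating this step enlarges $K$ to a union of blocks, where $f\ge0$.
\end{proof}

Finally, counterexamples persist when the size or the dimension grows. For subdivisions, compare \cite[Section 3.3]{Sa13}.

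\begin{lemma}\label{lem:grow}
Suppose that some spread out collection in $n\D_{d-1}$ is not weakly realizable. Then the same is true in $n'\D_{d'-1}$ for all $n'\ge n$ and $d'\ge d$. The statement also holds with ``regular'' in place of ``weakly realizable''.
\end{lemma}

\begin{proof}
Let $P$ be the collection. To increase $d$, append a zero coordinate to each position. The result is spread out. In a system with these positions the new letter is never a source, so deleting it leaves a system with positions $P$.

To increase $n$, take $(p_1+e_1,\dots,p_n+e_1,ne_2)$. For nonempty $K\subseteq[n]$, the new corner of $K$ is $w_K+e_1$, and that of $K\cup\{n+1\}$ is at most $w_K$. So the new collection is spread out. It has $[n]$ as a block with inner collection $P$. By Lemma \ref{lem:block}(a), a system with the new positions restricts to one with positions $P$.

For the system of a matrix, these two restrictions delete a column and a row. This proves the regular version.
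\end{proof}

\section{\textsf{Nine simplices in dimension five}}\label{sec:nine}

We start with the more symmetric example. Take the letters $A,A',B,B',C,C'$, in this order, and the following three blocks in $9\D_5$. Each position is the corner of its block plus its inner position.
\[
\begin{array}{l|l|lll}
\text{block}&\text{corner}&\multicolumn{3}{c}{\text{inner positions}}\\ \hline
I_1=\{1,2,3\}& w_1=(2,2,0,0,1,1)& B+C& B'+C'& C+C'\\
I_2=\{4,5,6\}& w_2=(1,1,2,2,0,0)& C+A& C'+A'& A+A'\\
I_3=\{7,8,9\}& w_3=(0,0,1,1,2,2)& A+B& A'+B'& B+B'
\end{array}
\]
In other words, the collection consists of
\[
p_7=(1,0,2,1,2,2),\qquad p_8=(0,1,1,2,2,2),\qquad p_9=(0,0,2,2,2,2)
\]
and their cyclic shifts by two and four places. It has two symmetries. One is the rotation $A\mapsto B\mapsto C\mapsto A$, $A'\mapsto B'\mapsto C'\mapsto A'$, which sends $I_1\mapsto I_2\mapsto I_3\mapsto I_1$. The other exchanges primed and unprimed letters and preserves each block.

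\begin{theorem}\label{thm:nine}
These nine simplices in $9\D_5$ are spread out, but they are not weakly realizable.
\end{theorem}

\begin{proof}
Each inner collection consists of three distinct positions with no letter common to all three, so it is spread out. A union $K$ of two blocks has $|w_K|=2\le 3$, and the union of all three has corner $0$. By Lemma \ref{lem:test}, the collection is spread out.

Suppose that an acyclic system has these positions. Inside $I_3$, color $8$ sees one color in $A'$ and one in $B'$. It cannot see $9$ in $B'$, because $p_9(B')=p_8(B')$. Hence
\begin{equation}\label{eq:89}
9\in S_8(A').
\end{equation}

The corner $w_1$ exceeds $w_3$ only at $A$ and $A'$. By Lemma \ref{lem:block}(b), the four-element set $S_{I_1}(A)\cup S_{I_1}(A')$ contains $I_3$, and so it contains exactly one color of $I_2$. Let $s_1\in\{A,A'\}$ be the letter in which $I_1$ sees that color. By rotation, $I_2$ sees exactly one color of $I_3$ in a letter $s_2\in\{B,B'\}$, and $I_3$ sees exactly one color of $I_1$ in a letter $s_3\in\{C,C'\}$.

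We claim that $s_1=A$ implies $s_2=B'$. If $s_1=A$, then $I_1$ sees exactly one color $k$ of $I_3$ in $A$, and it sees the other two in $A'$. Lemma \ref{lem:block}(b) also gives $S_{I_2}(A)\subseteq S_{I_1}(A)$. The set $S_{I_2}(A)$ consists of one color with $A$-coordinate zero, which must be $8$ or $9$. Therefore $S_{I_2}(A)=\{k\}$ and $k\in\{8,9\}$. If $k=9$, then $I_1$ sees $8$ in $A'$, and by \eqref{eq:89} it sees $9$ in $A'$ too, a contradiction. So $I_2$ sees $8$ in $A$. But $8$ is the only color of $I_3$ whose $B$-coordinate is less than $w_2(B)=2$. Hence $s_2\neq B$, which proves the claim.

By the two symmetries, exactly one letter is primed in each of the pairs $(s_1,s_2)$, $(s_2,s_3)$ and $(s_3,s_1)$. This is impossible.
\end{proof}

\section{\textsf{Twelve simplices in a tetrahedron}}\label{sec:twelve}

In the previous example each block made its choice within its own pair of letters. With four letters the pairs must overlap, and we use a cycle of five blocks. Take the letters $A,B,C,D$ and the following collection in $12\D_3$.
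\[
\begin{array}{l|l|ll}
\text{block}&\text{corner}&\multicolumn{2}{c}{\text{positions}}\\ \hline
I_1=\{1,2\}& w_1=(0,1,4,5)& p_1=w_1+C& p_2=w_1+B\\
I_2=\{3,4\}& w_2=(1,2,7,0)& p_3=w_2+A& p_4=w_2+B\\
I_3=\{5,6\}& w_3=(6,3,0,1)& p_5=w_3+B& p_6=w_3+D\\
I_4=\{7,8,9,10\}& w_4=(1,4,1,2)& p_7=w_4+A+2D& p_8=w_4+A+2C\\
&& p_9=w_4+3D& p_{10}=w_4+3C\\
I_5=\{11,12\}& w_5=(3,0,3,4)& p_{11}=w_5+D& p_{12}=w_5+C
\end{array}
\]

\begin{theorem}\label{thm:twelve}
These twelve simplices in $12\D_3$ are spread out, but they are not weakly realizable.
\end{theorem}

\begin{proof}
The inner positions of each block are distinct, and no three of those of $I_4$ share a letter. So the inner collections are spread out. For $K=I_r\cup I_s$ we have:
\[
\begin{array}{c|cccccccccc}
r,s&1,2&1,3&1,4&1,5&2,3&2,4&2,5&3,4&3,5&4,5\\ \hline
|w_K|&5&2&4&7&3&4&4&5&4&4\\
12-|K|&8&8&6&8&8&6&8&6&8&6
\end{array}
\]
The ten unions of three blocks, in lexicographic order, have $|w_K|=1,2,3,2,1,3,3,1,2,2$, while $12-|K|\ge4$. The unions of four blocks have $|w_K|\le 1$, while $12-|K|\geq2$. The union of all five has corner $0$. By Lemma \ref{lem:test}, the collection is spread out.

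Suppose that an acyclic system has these positions. By Lemma \ref{lem:block}(b), the block $I_r$ can see a color of $I_s$ only in a letter at which $w_r$ exceeds $w_s$. These letters are listed in row $I_r$ and column $I_s$ of the next table, which we use throughout.
\[
\begin{array}{c|ccccc}
&I_1&I_2&I_3&I_4&I_5\\ \hline
I_1&&D&CD&CD&BCD\\
I_2&ABC&&C&C&BC\\
I_3&AB&ABD&&A&AB\\
I_4&AB&BD&BCD&&B\\
I_5&A&AD&CD&ACD&
\end{array}
\]

\smallskip
\noindent\emph{Step 1: Each of $I_1,\dots,I_4$ is in one of two states.} Recall that $I_r$ sees exactly $w_r(a)$ colors in $a$.
\begin{itemize}
\item The one color that $I_1$ sees in $B$ lies in $I_5$. It sees the other color of $I_5$ in $C$ or $D$.
\item The block $I_2$ sees $I_3\cup I_4$ in $C$. This leaves the letters $A,B,B,C$ for $I_1\cup I_5$, and $A$ must go to a color of $I_1$.
\item The block $I_3$ sees $I_4$ in $A$, so $S_{I_3}(A)$ contains only two more colors. If it contained a color of $I_5$, it would also contain $S_{I_5}(A)\supseteq I_1$, which is too many. So $I_3$ sees $I_5$ in $B$. This leaves $D,A,A,B$ for $I_2\cup I_1$, and $D$ must go to a color of $I_2$.
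\item The one color that $I_4$ sees in $A$ lies in $I_1$. It sees the other color of $I_1$, and both colors of $I_5$, in $B$. This leaves $C,D,D,B$ for $I_3\cup I_2$, and $C$ must go to a color of $I_3$.
\end{itemize}
In each case there are two ways to assign the letters to the blocks. When a block of size two receives two different letters, Lemma \ref{lem:block}(c) decides which color receives which. Writing $j\mapsto a$ when the block sees $j$ in $a$, we obtain the following states.
\[
\begin{array}{c|llll|llll}
&\multicolumn{4}{c|}{\text{state }+}&\multicolumn{4}{c}{\text{state }-}\\ \hline
I_1& 11\mapsto B&12\mapsto D&&& 11\mapsto C&12\mapsto B&&\\
I_2& 1\mapsto A&2\mapsto C&11\mapsto B&12\mapsto B& 1\mapsto B&2\mapsto A&11\mapsto C&12\mapsto B\\
I_3& 3\mapsto B&4\mapsto D&1\mapsto A&2\mapsto A& 3\mapsto D&4\mapsto A&1\mapsto B&2\mapsto A\\
I_4& 5\mapsto D&6\mapsto C&3\mapsto B&4\mapsto D& 5\mapsto C&6\mapsto B&3\mapsto D&4\mapsto D
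\end{array}
\]

\smallskip
\noindent\emph{Step 2: The four states agree.} For $r=2,3,4$, let $(k,a^+,a^-)$ be $(11,B,C)$, $(1,A,B)$ and $(3,B,D)$, respectively. The table of states shows two things. First, each of $I_{r-1}$ and $I_r$ sees $k$ in $a^\pm$ when it is in state $\pm$. Second, when $I_r$ is in state $\pm$, it sees a color of $I_{r-1}$ in $a^\mp$. If $I_r$ were in state $\pm$ and $I_{r-1}$ in state $\mp$, Lemma \ref{lem:block}(b) would give
\[
k\in S_{I_{r-1}}(a^\mp)\subseteq S_{I_r}(a^\mp),
\]
although $I_r$ sees $k$ in $a^\pm$.

\smallskip
\noindent\emph{Step 3: How $I_5$ and $I_1$ see $I_4$.} The three-element set $S_{I_5}(A)$ contains $I_1$, so it contains at most one color of $I_4$. By Lemma \ref{lem:block}(a), each of $7$ and $8$ sees another color of $I_4$ in $A$. Hence neither of them lies in $S_{I_5}(A)$. Since $p_7(D)=4=w_5(D)$ and $p_8(C)=3=w_5(C)$, the block $I_5$ must see $7$ in $C$ and $8$ in $D$. Therefore
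\begin{equation}\label{eq:five}
S_{I_4}(C)\cup\{7\}\subseteq S_{I_5}(C),\qquad S_{I_4}(D)\cup\{8\}\subseteq S_{I_5}(D).
\end{equation}
Similarly, $p_9(D)=5=w_1(D)$ and $p_{10}(C)=4=w_1(C)$, and $I_1$ can see $I_2$ only in $D$. Hence
\begin{equation}\label{eq:one}
9\in S_{I_1}(C),\qquad 3,4,10\in S_{I_1}(D).
\end{equation}

\smallskip
\noindent\emph{Step 4: A sector of $I_1$ is too large.} Suppose the common state is $+$. Then $I_1$ sees $12$ in $D$, so $S_{I_5}(D)\subseteq S_{I_1}(D)$. Also $5\in S_{I_4}(D)$. By \eqref{eq:five} and \eqref{eq:one},
\[
\{3,4,5,8,10,12\}\subseteq S_{I_1}(D).
\]
This contradicts $w_1(D)=5$.

Suppose the common state is $-$. Then $I_1$ sees $11$ in $C$, so $S_{I_5}(C)\subseteq S_{I_1}(C)$. Also $5\in S_{I_4}(C)$, so $I_1$ sees $5$ in $C$ by \eqref{eq:five}. By Lemma \ref{lem:block}(c) it cannot see $6$ in $D$, so it sees $6$ in $C$ as well. By \eqref{eq:five} and \eqref{eq:one},
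\[
\{5,6,7,9,11\}\subseteq S_{I_1}(C).
\]
This contradicts $w_1(C)=4$.
\end{proof}

\begin{theorem}\label{thm:main}
The Spread Out Simplices Conjecture and its weak form fail whenever $d\ge4$ and $n\ge 12$, and whenever $d\ge 6$ and $n\ge 9$. In particular, each of them holds for all $n$ if and only if $d\le 3$.
\end{theorem}

\begin{proof}
In these ranges, Theorems \ref{thm:nine} and \ref{thm:twelve} and Lemma \ref{lem:grow} give spread out collections that are not weakly realizable. By Theorem \ref{thm:AC} they are not realizable. For $d\le3$, both conjectures hold by Theorems \ref{thm:AB} and \ref{thm:AC}.
\end{proof}

\section{\textsf{The conjecture for simplices of size four}}\label{sec:four}

We now turn to positive results. The goal of this section is the following theorem.

\begin{theorem}\label{thm:four}
For every $d$, each spread out collection in $n\D_{d-1}$ is regular if $n\le3$, and realizable if $n=4$.
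\end{theorem}

\subsection{\textsf{Choosing heights one row at a time}}

The first lemma is the standard duality argument for transportation problems.

\begin{lemma}\label{lem:row}
Let $X$ be a nonempty set of letters, and let $x_j\in(\R\cup\{\infty\})^X$, for $j\in J$, be vectors whose finite entries are generic. Let $\tau_0:J\to X$ satisfy $x_j(\tau_0(j))<\infty$ for all $j$. Then there are a map $\tau:J\to X$ with the same fiber sizes as $\tau_0$, and a vector $y\in\R^X$, such that each $y-x_j$ has a finite maximum attained only at $\tau(j)$.
\end{lemma}

\begin{proof}
Among the maps with these fiber sizes, let $\tau$ minimize $\sum_j x_j(\tau(j))$. We must solve
\[
y(b)-y(\tau(j))<x_j(b)-x_j(\tau(j))\qquad\text{for all $j$ and all $b\ne\tau(j)$ with $x_j(b)<\infty$.}
\]
For each inequality draw an arc $\tau(j)\to b$ whose length is the right-hand side. Such a system is solvable if every simple directed cycle has positive length. Reassigning the colors along a simple cycle preserves the fiber sizes and changes the sum by the length of the cycle. So this length is nonnegative, and by genericity it is not zero.
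\end{proof}

The next lemma is a version for regular subdivisions of a reduction due to Santos \cite[Section 3.3]{Sa13}.

\begin{lemma}\label{lem:peel}
Suppose that $p_n(a)=0$ and $p_i(a)>0$ for all $i<n$, and let $P'=(p_i-e_a)_{i<n}$. If $P$ is spread out, so is $P'$. If $P'$ is regular, so is $P$.
\end{lemma}

\begin{proof}
Passing to $P'$ lowers both $n$ and every $|w_K|$ by one, which proves the first claim. Let $x_1,\dots,x_{n-1}$ be generic rows giving $P'$. Apply Lemma \ref{lem:row} with $X=[d]\setminus\{a\}$ and fiber sizes $p_n$. Let $x_n$ equal $y$ on $X$, and take $x_n(a)$ very negative. By \eqref{eq:argmax}, color $n$ has position $p_n$, and every other color sees $n$ in $a$.
\end{proof}

Our next construction combines infinite heights with Hall's condition, in the spirit of the support sets of Sturmfels and Zelevinsky \cite{SZ}.

\begin{proposition}\label{prop:hall}
Suppose that for every color $i$ and every nonempty $J\subseteq\{i+1,\dots,n\}$,
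\begin{equation}\label{eq:hall}
\sum_{a\,:\,w_J(a)=0}p_i(a)\ \ge\ |J|.
\end{equation}
Then $P$ is regular.
\end{proposition}

\begin{proof}
We may assume $n\ge2$. Give generic real values to the entries $x_j(a)$ with $p_j(a)=0$, and set the others to $\infty$ for now. We make the rows $x_1,\dots,x_n$ finite in this order, maintaining the following property for each finished row $x_h$: every $x_h-x_j$ with $j\ne h$ has a finite maximum attained at one letter, and exactly $p_h(a)$ of these maxima are at $a$.

Consider row $i$, and let $X=\supp p_i$. Create $p_i(a)$ slots for each letter $a$, and allow a color $j>i$ to occupy a slot of $a$ if $p_j(a)=0$. Condition \eqref{eq:hall} is Hall's condition for giving all these colors distinct slots. The colors $j<i$, whose rows are finite, fill the remaining slots. We can therefore apply Lemma \ref{lem:row} to the rows $x_j$, $j\neq i$, restricted to $X$, with fiber sizes $p_i$. It gives $\tau$ and $y$.

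Put $x_i(a)=y(a)+L$ for $a\in X$. If $L$ is large, then $x_i-x_j$ is largest at $\tau(j)$ for every $j\ne i$. Also, for $h<i$, the new entries of $x_h-x_i$ are smaller than its previous maximum. So the property is maintained, and a small perturbation keeps the finite entries generic. After the last row, \eqref{eq:argmax} shows that $x$ gives $P$.
\end{proof}

\begin{corollary}\label{cor:01}
Let $P$ be spread out, and suppose that for each letter $a$ the numbers $p_i(a)$ take at most one nonzero value. Then $P$ is regular.
\end{corollary}

\begin{proof}
If $w_J(a)>0$, then $p_i(a)=w_{J\cup\{i\}}(a)$. So the left-hand side of \eqref{eq:hall} equals $n-1-|w_{J\cup\{i\}}|$, which is at least $|J|$.
\end{proof}

\subsection{\textsf{Gluing two regular triangulations}}

Regular subdivisions do not suffice for $n=4$, as we will see in Section \ref{sec:regular}. The remaining cases come from the following construction.

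\begin{lemma}\label{lem:glue}
Let $[n]=I\sqcup J$ and $[d]=X\sqcup Y$, with all four parts nonempty. Let $P'$ and $P''$ be regular collections of $n$ simplices on the letters $X$ and on the letters $Y$, respectively. Then the positions $p'_i$ for $i\in I$ and $p''_j$ for $j\in J$ form a realizable collection in $n\D_{d-1}$.
\end{lemma}

\begin{proof}
Let the matrices $u$ and $v$, with columns $X$ and $Y$, give $P'$ and $P''$. Subtract a constant from each row so that all row sums are zero. Then $u_i-u_j$ and $v_i-v_j$ have positive maxima for all $i\ne j$. This remains true after a small perturbation that makes the matrix $(u\mid v)$ generic.

There is an affine function on $\D_{n-1}\times\D_{d-1}$ that equals $1$ on $I\times X$, equals $-1$ on $J\times Y$, and vanishes at the other vertices. No edge joins $I\times X$ to $J\times Y$, so its zero set cuts the product into two polytopes without creating new vertices. Call them $Q'$, which omits $J\times Y$, and $Q''$, which omits $I\times X$. Their common facet is the join of the faces with vertex sets $I\times Y$ and $J\times X$.

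Let $\varepsilon>0$ be small and rational. Triangulate $Q'$ using the heights $(u\mid\varepsilon v)$, and $Q''$ using the heights $(\varepsilon u\mid v)$. On the common facet, both restrict to the join of the triangulation of $I\times Y$ given by $v$ and the triangulation of $J\times X$ given by $u$. So together they triangulate the product.

For $i\in I$, the cell containing $\{i\}\times[d]$ lies in $Q'$. It is given by \eqref{eq:argmax}, with infinite heights on $J\times Y$. Each maximum is attained in $X$: this is automatic for $j\in J$, and it holds for $j\in I$ because $\varepsilon$ is small. Hence color $i$ has position $p'_i$. The argument for the colors in $J$ is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:four}]
We use induction on $n$; the case $n=1$ is trivial. Since $w_{[n]}=0$, every coordinate vanishes on some position. If some coordinate vanishes on exactly one, then $P$ is regular by Lemma \ref{lem:peel} and induction. So assume that each coordinate is positive on at most $n-2$ positions. For $n\le3$, Corollary \ref{cor:01} applies.

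Let $n=4$, and suppose first that the four positions have distinct supports. Order them by weakly decreasing size of support. Then $\supp p_i\not\subseteq\supp p_j$ for $i<j$, which is \eqref{eq:hall} for $|J|=1$. If $|J|\ge2$, then $w_J$ vanishes on $\supp p_i$, so the left-hand side of \eqref{eq:hall} is $3\ge|J|$. By Proposition \ref{prop:hall}, $P$ is regular.

Otherwise, say that $p_1$ and $p_2$ have the same support $X$. Then $p_3$ and $p_4$ are supported on $Y=[d]\setminus X$. Since $p_1\ne p_2$, we have $|X|\ge2$ and $p_1(a)\ne p_2(a)$ for some $a\in X$. Add to $p_1,p_2$ two positions supported on $X$, so that the four $a$-coordinates are $0,1,2,3$ in some order. The resulting collection on the letters $X$ is regular, by repeated use of Lemma \ref{lem:peel}. In the same way, $p_3$ and $p_4$ belong to a regular collection on the letters $Y$. Lemma \ref{lem:glue} now shows that $P$ is realizable.
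\end{proof}

\section{\textsf{Regular subdivisions and matroids}}\label{sec:regular}

\subsection{\textsf{The exact range of the regular conjecture}}

\begin{theorem}\label{thm:regular}
Every spread out collection in $n\D_{d-1}$ is regular if and only if $d\le2$, or $n\le 3$, or $d=3$ and $n\le5$.
\end{theorem}

\begin{proof}
For $d=2$, a spread out collection uses each of the $n$ positions once, and it is regular by Lemma \ref{lem:peel}. The case $n\le3$ is part of Theorem \ref{thm:four}. For $d=3$ and $n\le5$, combine Theorem \ref{thm:AB} with the fact that all triangulations of $\D_{n-1}\times\D_2$ are regular when $n\le5$; see \cite{DL} and the introduction of \cite{Sa05}.

For the converse, by Lemma \ref{lem:grow} it is enough to have spread out collections in $6\D_2$ and $4\D_3$ that are not regular. The first is Yoo's example \cite[Section 8.1]{AC}. For the second, take
\[
p_1=2A+B,\qquad p_2=A+2B,\qquad p_3=2C+D,\qquad p_4=C+2D.
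\]
This collection is spread out, with blocks $\{1,2\}$ and $\{3,4\}$. Suppose a generic matrix $x$ gives it, and put $f_i=x_i(A)-x_i(B)$ and $g_i=x_i(C)-x_i(D)$.

By Lemma \ref{lem:block}(a), color $1$ sees $2$ in $A$ and color $2$ sees $1$ in $B$. So $x_1-x_2$ is largest at $A$ and smallest at $B$, and $|g_1-g_2|<|f_1-f_2|$. The block $\{1,2\}$ sees one of $3,4$ in $A$ and the other in $B$. So $f_1$ and $f_2$ lie between $f_3$ and $f_4$, and $|f_1-f_2|<|f_3-f_4|$. Together with the symmetric inequalities, this gives
\[
|g_1-g_2|<|f_1-f_2|<|f_3-f_4|<|g_3-g_4|<|g_1-g_2|,
\]
a contradiction.
\end{proof}

\begin{remark}
The existence of nonregular triangulations of $\D_3\times\D_3$ is due to De Loera \cite{DL}. The example above, which is realizable by Theorem \ref{thm:four}, shows that the four simplex positions alone can force nonregularity.
\end{remark}

\subsection{\textsf{The realizable collections do not form a matroid}}

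One might hope that the realizable collections are the bases of some matroid other than that of Ardila and Billey. This fails as well.

\begin{proposition}
The realizable collections in $9\D_5$, regarded as sets of positions, are not the bases of a matroid.
\end{proposition}

\begin{proof}
Suppose they are the bases of a matroid $M$. In the notation of Section \ref{sec:nine}, let $T_r$ be the set of positions that are coordinatewise at least $w_r$. By Theorem \ref{thm:AB}, $T_r$ has rank at most $3$ in $M$. The inner collection of $I_r$ is regular by Theorem \ref{thm:four}. Six applications of Lemma \ref{lem:peel}, one for each unit vector in $w_r$, enlarge it to a regular collection in $9\D_5$ containing the three positions of $I_r$. So these positions are independent in $M$, and they span $T_r$.

Now consider the collection formed by
\[
w_1+2B,\qquad w_1+B+B',\qquad w_1+2B'
\]
and their images under the rotation. It lies in $T_1\cup T_2\cup T_3$. Each of the six coordinates vanishes on exactly one of its positions, and these six positions are distinct. Removing them one at a time as in Lemma \ref{lem:peel} leaves $(A+A',\,B+B',\,C+C')$, which is regular by Corollary \ref{cor:01}. So this collection is regular, and $T_1\cup T_2\cup T_3$ spans $M$.

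It follows that the nine positions of Theorem \ref{thm:nine} span $M$, and hence form a basis. This contradicts Theorems \ref{thm:nine} and \ref{thm:AC}.
\end{proof}

\end{document}
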